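\documentclass[pre,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A polyhedral rate function and an exponentially sharp transition in large deviations of time-averaged population sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the rate function of the time-averaged sizes of interacting stochastic populations with a large typical size $N$. For a broad class of multi-species and multi-step models, with or without detailed balance, we prove that the rate function stays finite as $N\to\infty$ inside a convex polytope, and grows at least linearly with $N$ outside it. The polytope is spanned by the fixed points and by the mean points of the cycles of the rate equation. Inside it the limit is piecewise linear, and we find it in closed form. It involves the offspring statistics of rare species, so the rate equation alone does not determine it. For the branching-coalescence process $A\rightleftarrows 2A$ we resolve the two boundary layers left open by WKB theory, and then go beyond all orders in $1/N$. A hidden symmetry fixes the slope of the linear part exactly, and convexity first appears at order $N^{3/2}e^{-N/2}$. The second-order transition survives to all orders in $1/N$: it moves to a time-averaged size of about $N-2$ and is rounded over a relative width $N^{1/3}e^{-N/3}$. We determine the function which describes this rounding.
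\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Populations of molecules, cells or animals change through discrete random events, and their sizes keep fluctuating after all transients have died out. One way of quantifying these fluctuations is to average the sizes over a long time $T$. An atypical average has a probability which decays exponentially with $T$. The decay rate, known as the rate function, follows from the Donsker-Varadhan (DV) eigenvalue problem \cite{DV,Touchette}.

Zilber, Smith and Meerson \cite{ZSM} discovered that this rate function can be extremely asymmetric when the typical population size $N$ is large. For the process $A\rightleftarrows 2A$, with time-averaged size $Na$, their WKB calculation gives $N(a-\sqrt a)^2$ at $a>1$, but only $1-a$ at $a<1$. They argued that the disparity is shared by other single-species models with a repelling empty state. They also expected that the next order in $1/N$ would make the linear part strictly convex, and attributed the smoothing of the transition at $a=1$ to Gaussian fluctuations. The regions $a=O(1/N)$ and $1-a=O(1/N)$, bistable populations, and systems of several species were left as open problems.

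For general reaction networks the problem has since been studied at order $N$ \cite{Lazarescu}, which does not resolve a rate function of order $1$. At order $1$ much is known for diffusions with a weak \emph{nondegenerate} noise. Kifer \cite{Kifer} expressed the limit of the DV eigenvalue through the expansion rates on hyperbolic invariant sets, see also Ref.~\cite{HK}. Complete hierarchies of scales are known for reversible diffusions \cite{DM,LLM} and for diffusions on a ring \cite{LM}. These results do not cover the mechanism of Ref.~\cite{ZSM}, which operates where a species has only a few individuals, so that the noise is degenerate and discrete. That region is included in the spectral results of Chazottes, Collet and M\'el\'eard \cite{CCM} and of Zhou \cite{Zhou}. They treat one species with single-step jumps and no bias, and they rely on detailed balance.

Here we obtain the rate function at order $1$ for any number of species, for multi-step and irreversible reactions, and in the presence of multistability and limit cycles. We then return to $A\rightleftarrows 2A$ and compute its rate function with exponential accuracy.

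To fix the notation, let $n(t)$ be the vector of population sizes, $q=n/N$, and $\tau\le\infty$ the first time at which a species is irreversibly lost. We define
\begin{equation}\label{def}
\lambda(\kappa,N)=\limsup_{T\to\infty}\frac1T\ln\left\langle e^{\kappa\cdot\int_0^Tq\,dt}\,\mathbf 1_{\tau>T}\right\rangle,
\qquad
I(a,N)=\sup_\kappa\,[\kappa\cdot a-\lambda(\kappa,N)].
\end{equation}
As in Ref.~\cite{ZSM}, whose $k$ is our $\kappa/N$, we take this Legendre-Fenchel transform as the rate function. It refers to the event that the time average of $q$ is $a$ and all species survive. Conditioning on survival adds the constant $\lambda(0,N)$ to $I$.

The paper is organized as follows. Section~\ref{many} deals with the general model; its main results are Eqs.~(\ref{lamlim})--(\ref{outside}). Section~\ref{bc} deals with $A\rightleftarrows 2A$ and leads to Eqs.~(\ref{R1}), (\ref{R2}) and (\ref{R3}). Section~\ref{disc} summarizes the results and their limitations. Throughout, $c$ and $C$ denote positive constants which do not depend on $N$ and may change from line to line.

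\section{Populations of many species}
\label{many}

\subsection{General}

There are $d$ species and finitely many reactions. Reaction $j$ requires $\nu_{ji}$ individuals of species $i$ and changes $n$ by $\ell_j$, where $\ell_{ji}\ge-\nu_{ji}$. Its rate is
\begin{equation}
W_j(n)=Nk_j(q)\prod_i\frac{n_i(n_i-1)\cdots(n_i-\nu_{ji}+1)}{N^{\nu_{ji}}},
\end{equation}
with a smooth positive $k_j$. Constant $k_j$ corresponds to mass action. At bounded $q$ we have $W_j=Nw_j(q)+O(1)$, where $w_j=k_j\prod_iq_i^{\nu_{ji}}$. The rate equation, the noise matrix and the WKB Hamiltonian are
\begin{equation}
\dot q=F(q)=\sum_jw_j\ell_j,\qquad D=\sum_jw_j\ell_j\ell_j^{T},\qquad H_0(q,p)=\sum_jw_j\left(e^{\ell_j\cdot p}-1\right).
\end{equation}
The generator is $Lu(n)=\sum_jW_j(n)[u(n+\ell_j)-u(n)]$, and its tilted version is $L_\kappa=L+\kappa\cdot q$.

We call a species \emph{self-replicating} if it is a reactant in every reaction which changes its number. Let $\Omega$ be the set of states with $n_i\ge1$ for all such species, so that $\tau$ is the exit time from $\Omega$. By an \emph{orbit} we mean a fixed point or a periodic solution of the rate equation in the closed orthant $q_i\ge0$. We make three assumptions.

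(i) The process is irreducible on $\Omega$, and large populations decline. That is, for some vector $v$ with positive components, some $R$, and all large $N$,
\begin{equation}\label{confine}
\sum_jW_j(n)\left(e^{v\cdot\ell_j}-1\right)\le-c|n|\quad\text{for }|n|\ge RN.
\end{equation}

(ii) There are finitely many orbits $\Gamma_\alpha$, and there is a smooth function $\Phi_0$ on the closed orthant with $F\cdot\nabla\Phi_0<0$ away from them. This gradient-like condition excludes chaos and heteroclinic cycles. For $d=1$ one can take $\Phi_0=-\int F\,dq$.

(iii) On each orbit a species is either \emph{present} at all times, or self-replicating and \emph{absent} at all times. The matrix $D$, restricted to the present species, is positive definite on the orbit. The orbit is hyperbolic, in the sense explained next.

Let $Z$ be the set of species absent on $\Gamma_\alpha$, and $|q_Z|=\sum_{i\in Z}q_i$. Near $\Gamma_\alpha$ we describe the present species by the phase $\theta$ along the orbit and by transverse coordinates $\xi$. For a fixed point $\theta$ is omitted everywhere. The rate equation becomes
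\begin{equation}\label{local}
\dot\theta=1+O(|\xi|+|q_Z|),\quad
\dot\xi=A(\theta)\xi+O(|\xi|^2+|q_Z|),\quad
\dot q_i=q_i\left[r_i(\theta)+O(|\xi|+|q_Z|)\right],\quad i\in Z.
\end{equation}
An overbar will denote the average over $\theta$; in particular, $\bar q_\alpha$ is the mean point of the orbit. Hyperbolicity means that all the invasion rates $\bar r_i$, and all the Lyapunov exponents of $\dot\xi=A\xi$, are nonzero. We write $\xi=\xi_s+\xi_u$ for the splitting into stable and unstable parts, and $\gamma^u_\alpha$ for the sum of the positive exponents of $\dot\xi=A\xi$.

A few individuals of an absent species $i$ evolve as a branching process. It is driven by the set $\mathcal R_i$ of reactions whose only reactant from $Z$ is a single individual of species $i$. Their per-capita rates are $b_j(\theta)=\partial w_j/\partial q_i$, evaluated on the orbit. Put
\begin{equation}
f_i(\theta,z)=\sum_{j\in\mathcal R_i}b_j(\theta)\left(z^{1+\ell_{ji}}-z\right),
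\end{equation}
and let $z_i(\theta)$ be the probability that the lineage of one individual, introduced at phase $\theta$, dies out. It is periodic and obeys the backward equation
\begin{equation}\label{backward}
\partial_\theta z_i+f_i(\theta,z_i)=0.
\end{equation}
Observed once per period, the lineage is a Galton-Watson process. Hence $z_i\equiv1$ if $\bar r_i<0$, and $z_i<1$ if $\bar r_i>0$ \cite{AN}. Also, $z_i\equiv0$ if $\mathcal R_i$ contains no deaths, and $z_i>0$ otherwise. We assign to the orbit the \emph{cost}
\begin{equation}\label{cost}
\gamma_\alpha=\gamma_\alpha^u+\sum_{i\in Z}g_i,\qquad g_i=-\overline{\partial_zf_i(\theta,z_i(\theta))}.
\end{equation}
The first term is the one found by Kifer for diffusions \cite{Kifer}. At a fixed point, $g_i$ is the classical decay rate of the probability that a branching process stays small but alive \cite{AN}.

We will prove that, under assumptions (i)--(iii) and for every fixed $\kappa$,
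\begin{equation}\label{lamlim}
\lim_{N\to\infty}\lambda(\kappa,N)=\max_\alpha\Lambda_\alpha,\qquad\Lambda_\alpha=\kappa\cdot\bar q_\alpha-\gamma_\alpha .
\end{equation}
Let $K$ be the convex hull of the points $\bar q_\alpha$. In the interior of $K$ we will obtain
\begin{equation}\label{inside}
\lim_{N\to\infty}I(a,N)=\min\Big\{\sum_\alpha\omega_\alpha\gamma_\alpha:\ \omega_\alpha\ge0,\ \sum_\alpha\omega_\alpha=1,\ \sum_\alpha\omega_\alpha\bar q_\alpha=a\Big\},
\end{equation}
whereas at a distance $\varrho>0$ from $K$
\begin{equation}\label{outside}
I(a,N)\ge cN\min(\varrho,\varrho^2)-C.
\end{equation}

Our tools are two standard comparison principles.

\emph{Upper bound.} Suppose that $\Psi\ge\mathrm{const}>0$, and $L_\kappa\Psi\le\Lambda\Psi$ on $\Omega$. Then $\lambda\le\Lambda$.

\emph{Lower bound.} Suppose that $\{\Psi>0\}$ is a finite nonempty subset of $\Omega$, and $L_\kappa\Psi\ge\Lambda\Psi$ on this subset. Then $\lambda\ge\Lambda$.

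Indeed, the process $\Psi[n(t)]\exp\int_0^t(\kappa\cdot q-\Lambda)\,dt'$ is a supermartingale up to time $\tau$ in the first case. In the second case it is a submartingale up to the exit from $\{\Psi>0\}$, and irreducibility extends the bound to every initial state. The second bound also holds with $\liminf$ in Eq.~(\ref{def}). We will build both test functions from one global function $u$ and from local eigenfunctions $\psi_\alpha$.

\subsection{A global test function}

Choose a continuous function $\delta(q)$ which equals $|\xi|^2+|q_Z|$ near each orbit, equals $|q|$ at large $q$, and is positive elsewhere. We first construct a smooth $\Phi$ with
\begin{equation}\label{lyap}
F\cdot\nabla\Phi\le-c\,\delta(q).
\end{equation}
Near $\Gamma_\alpha$ we use
\begin{equation}
\Phi_\alpha=\int_0^\infty\left(|\xi_s(t)|^2-|\xi_u(-t)|^2\right)dt-\sum_{i\in Z}\mathrm{sgn}(\bar r_i)\,e^{-\int_0^\theta(r_i-\bar r_i)d\theta'}q_i ,
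\end{equation}
where $\xi(t)$ solves the linearized equation with initial data $(\theta,\xi)$. Along the linearized flow the integral decreases at the rate $|\xi_s|^2+|\xi_u|^2$, and the $i$th term at a rate of at least $cq_i$. The remainders in Eq.~(\ref{local}) contribute $o(\delta)$. So $\Phi_\alpha$ obeys Eq.~(\ref{lyap}) in a neighborhood of $\Gamma_\alpha$. Let $\chi_\alpha$ be a cutoff supported there and equal to $1$ near $\Gamma_\alpha$.

Equation~(\ref{confine}) implies $v\cdot F\le-c|q|$ when $v\cdot q$ exceeds some $R_1$, which we take large enough for $v\cdot q<R_1$ to contain the supports of all $\chi_\alpha$. Let $\chi(s)$ be a cutoff equal to $1$ for $s\le R_1+1$ and to $0$ for $s\ge R_1+2$. Let $\rho(s)$ be smooth and nondecreasing, with $\rho=0$ for $s\le R_1$ and $\rho'=1$ for $s\ge R_1+1$. Set
\begin{equation}
\Phi=\sum_\alpha\chi_\alpha\Phi_\alpha+M_1\chi(v\cdot q)\Phi_0+M_2\rho(v\cdot q).
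\end{equation}
By (ii), a large $M_1$ compensates for the variation of $\chi_\alpha$. A large $M_2$ then compensates for that of $\chi$. This proves Eq.~(\ref{lyap}).

We also need the expansion of $\Phi$ at $\Gamma_\alpha$. Being nonincreasing, $\Phi$ is constant on the orbit. A linear term $p(\theta)\cdot\xi$ would contribute $(\partial_\theta p+A^Tp)\cdot\xi$ to $F\cdot\nabla\Phi$. This contribution must vanish by Eq.~(\ref{lyap}), and hyperbolicity then forces $p=0$. In the variables $y=\sqrt N\,\xi$ and $m_i=n_i$, $i\in Z$, we therefore have
\begin{equation}\label{phi}
N\left(\Phi-\Phi|_{\Gamma_\alpha}\right)\to\varphi=y^TP(\theta)y+\sum_{i\in Z}h_i(\theta)m_i ,
\end{equation}
uniformly on bounded sets. By Eq.~(\ref{lyap}), each term of $\varphi$ strictly decreases along the linearized flow. A quantity which decreases to zero is positive. Hence
\begin{equation}\label{signs}
P>0\ \text{on the stable subspace},\qquad h_i>0\ \text{if }\bar r_i<0 .
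\end{equation}

Now put $u=e^{\epsilon N\Phi(q)}$ with a small fixed $\epsilon>0$. At bounded $q$ we have $Lu/u=NH_0(q,\epsilon\nabla\Phi)+O(1)$, and
\begin{equation}\label{H0bound}
H_0(q,\epsilon\nabla\Phi)\le\epsilon F\cdot\nabla\Phi+C\epsilon^2\sum_jw_j(\ell_j\cdot\nabla\Phi)^2\le-c\epsilon\,\delta(q).
\end{equation}
The last step holds because the sum is $O(\delta)$. Near an orbit, a reaction which changes an absent species has $w_j=O(|q_Z|)$, and any other reaction has $\ell_j\cdot\nabla\Phi=O(|\xi|+|q_Z|)$.

At large $q$ the function $\Phi$ is linear. There Eq.~(\ref{confine}), together with $e^{sx}-1\le s(e^x-1)$ for $s=\epsilon M_2\le1$, gives $Lu/u\le-c|n|$. Thus, everywhere,
\begin{equation}\label{key}
Lu\le[C-cN\delta(q)]\,u .
\end{equation}

The bound (\ref{outside}) follows from a small modification of $u$. Take a smooth, compactly supported vector function $\zeta(q)$ with $(F\cdot\nabla)\zeta=\bar q_\alpha-q$ on each $\Gamma_\alpha$. It exists because the right side has zero mean. For a unit vector $e$ and a small $s>0$, let $\kappa=sNe$ and $\Psi=u\exp(sNe\cdot\zeta)$. Convexity gives $H_0(q,p+p')\le\frac12H_0(q,2p)+\frac12H_0(q,2p')$. Using Eq.~(\ref{H0bound}) with $2\epsilon$, we find
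\begin{equation}
\frac{L_\kappa\Psi}{\Psi}\le C+N\left\{-c\delta+s\,e\cdot[q+(F\cdot\nabla)\zeta]+Cs^2\right\}.
\end{equation}
Here $e\cdot[q+(F\cdot\nabla)\zeta]\le\max_\alpha e\cdot\bar q_\alpha+C(\sqrt\delta+\delta)$. For all $s$ below a fixed $s_0$ this yields
\begin{equation}
\lambda(sNe,N)\le sN\max_\alpha e\cdot\bar q_\alpha+C(Ns^2+1).
\end{equation}
Let $e$ point to $a$ from the nearest point of $K$. Then $I\ge sN\varrho-C(Ns^2+1)$, and optimization over $s\le s_0$ gives Eq.~(\ref{outside}).

\subsection{Local eigenfunctions}

On smooth, compactly supported functions of $(\theta,y,m)$ the generator $L$ converges uniformly, as $N\to\infty$, to
\begin{equation}\label{limgen}
\mathcal L=\partial_\theta+(Ay)\cdot\nabla_y+\frac12\nabla_y\cdot D_\perp(\theta)\nabla_y+\sum_{i\in Z}m_i\sum_{j\in\mathcal R_i}b_j(\theta)\left(e^{\ell_{ji}\partial_{m_i}}-1\right).
\end{equation}
Here $D_\perp$ is the $\xi$-block of $D$ on the orbit. To see this, sort the reactions by the number of their reactants from $Z$. Those with none leave $m$ unchanged, and a Taylor expansion gives the first three terms. Those in $\mathcal R_i$ have rates $m_ib_j+o(1)$. They change $\theta$ and $y$ by $o(1)$, and they cannot change another absent species, because it is self-replicating. All other reactions have rates $O(1/N)$.

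The operator $\mathcal L$ has an explicit non-negative eigenfunction. In a Floquet basis the unstable part $y_u$ has a constant drift matrix $A_u$, with $\mathrm{tr}A_u=\gamma^u_\alpha$, and a positive definite noise matrix $D_u(\theta)$. Define
\begin{equation}
\Sigma(\theta)=\int_0^\infty e^{-A_ut}D_u(\theta+t)e^{-A_u^Tt}\,dt,\qquad\text{so that}\quad\partial_\theta\Sigma=A_u\Sigma+\Sigma A_u^T-D_u .
\end{equation}
The form $y_u^T\Sigma^{-1}y_u$ does not depend on the basis. It therefore has the period of the orbit, even if the real Floquet basis has twice that period. Differentiation shows that $\mathcal L$ multiplies $\exp(-\frac12y_u^T\Sigma^{-1}y_u)$ by
\begin{equation}
-\tfrac12\,\mathrm{tr}(D_u\Sigma^{-1})=-\gamma_\alpha^u+\tfrac12\,\partial_\theta\ln\det\Sigma .
\end{equation}

The $i$th branching term of $\mathcal L$ maps $z^m$ to $mz^{m-1}f_i(\theta,z)$. Differentiating with respect to $z$, we see that it maps
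\begin{equation}\label{branch}
mz^{m-1}\ \mapsto\ mz^{m-1}\partial_zf_i+m(m-1)z^{m-2}f_i .
\end{equation}
For $z=z_i(\theta)$ the last term cancels against $\partial_\theta$, by Eq.~(\ref{backward}). Consequently the function
\begin{equation}\label{psi}
\psi_\alpha=\psi_0(\theta)\,e^{-\frac12y_u^T\Sigma^{-1}y_u}\prod_{i\in Z}m_iz_i(\theta)^{m_i-1}\qquad(0^0=1),
\end{equation}
understood as zero when some $m_i=0$, satisfies
\begin{equation}\label{eig}
\left[\mathcal L+\kappa\cdot q(\theta)\right]\psi_\alpha=\Lambda_\alpha\psi_\alpha .
\end{equation}
Here $q(\theta)$ is the point of the orbit, and the positive periodic factor $\psi_0$ is chosen to replace the $\theta$-dependent multiplier by its mean.

If $z_i\equiv0$, then $\psi_\alpha$ also vanishes for $m_i\ge2$. For the upper bound we need a function which is positive on $\Omega$, so there we replace such a $z_i$ by a small positive constant. In the absence of deaths $f_i\le0$ on $[0,1]$. By Eq.~(\ref{branch}), the modified function obeys $[\mathcal L+\kappa\cdot q(\theta)]\psi_\alpha\le(\Lambda_\alpha+\eta)\psi_\alpha$, with $\eta>0$ as small as we wish.

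Both versions of $\psi_\alpha$ are negligible compared with $u$ far from the orbit. For small $\epsilon$,
\begin{equation}\label{decay}
\psi_\alpha\,e^{-\epsilon\varphi}\le Ce^{-c(|y|^2+|m|)} .
\end{equation}
Indeed, $y_u^T\Sigma^{-1}y_u$ is non-negative and vanishes only on the stable subspace, where $P>0$ by Eq.~(\ref{signs}). So $\frac12y_u^T\Sigma^{-1}y_u+\epsilon y^TPy$ is positive definite. Likewise $z_ie^{-\epsilon h_i}<1$, because either $z_i<1$, or $z_i=1$ and $h_i>0$.

\subsection{Combining the test functions}

Fix $\kappa$, $\eta>0$ and a number $\Lambda$. By Eq.~(\ref{key}) there are constants $C_1$ and $R_2>d+1$ such that, for large $N$,
\begin{equation}\label{ubound}
(L_\kappa-\Lambda)u\le-u+C_1u\,\mathbf 1_B,\qquad B=\{N\delta\le R_2\}.
\end{equation}
The set $B$ consists of the pieces $B_\alpha=\{|y|^2+|m|\le R_2\}$ around the orbits.

Let $\hat\psi_\alpha$ be $\psi_\alpha$, multiplied by the constant $u|_{\Gamma_\alpha}$ and by a smooth cutoff in $|y|^2+|m|$ which equals $1$ on $B_\alpha$. By Eq.~(\ref{phi}), $\hat\psi_\alpha\ge c_1u$ at those points of $B_\alpha$ where $\psi_\alpha>0$. The constant $c_1$ depends neither on $N$ nor on the cutoff. Choose $M$ so that
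\begin{equation}\label{Mchoice}
Mc_1>1,\qquad M\eta c_1\ge C_1 .
\end{equation}
By Eq.~(\ref{decay}), the error which the cutoff produces in Eq.~(\ref{eig}) is an arbitrarily small multiple of $e^{\epsilon\varphi}$ when the cutoff radius is large. We fix such a radius and then use the convergence of $L$ to $\mathcal L$. For large $N$ we obtain
\begin{equation}\label{err}
\left|(L_\kappa-\Lambda_\alpha)\hat\psi_\alpha\right|\le u/M,\qquad\text{or}\qquad(L_\kappa-\Lambda_\alpha-\eta)\hat\psi_\alpha\le u/M,
\end{equation}
for the original and the modified $\psi_\alpha$, respectively. The left sides have disjoint supports for different $\alpha$.

For the lower bound take $\Lambda=\Lambda_\alpha-\eta$ and $\Psi=M\hat\psi_\alpha-u$, with the original $\psi_\alpha$. The set $\{\Psi>0\}$ is finite, lies in $\Omega$, and is nonempty because $Mc_1>1$. On this set $\psi_\alpha>0$, and Eqs.~(\ref{ubound})--(\ref{err}) give
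\begin{equation}
(L_\kappa-\Lambda)\Psi\ge M\eta\hat\psi_\alpha-C_1u\,\mathbf 1_B\ge0 .
\end{equation}
For the upper bound take $\Lambda=\max_\alpha\Lambda_\alpha+2\eta$ and $\Psi=u+M\sum_\alpha\hat\psi_\alpha$, with the modified $\psi_\alpha$. On $\Omega$ the same equations give
\begin{equation}
(L_\kappa-\Lambda)\Psi\le C_1u\,\mathbf 1_B-M\eta\sum_\alpha\hat\psi_\alpha\le0 .
\end{equation}
Since $\eta$ is arbitrary, Eq.~(\ref{lamlim}) is proved.

To pass to $I$ we use an elementary fact, which will serve again in Sec.~\ref{bc}. If concave functions converge on an open convex set, and the maximizers of the limit form a nonempty compact subset of it, then their global maxima converge too. For $a$ in the interior of $K$ the function $\kappa\cdot a-\max_\alpha\Lambda_\alpha$ tends to $-\infty$ as $|\kappa|\to\infty$, so the fact applies. By linear programming duality, the maximum of this function is the right side of Eq.~(\ref{inside}).

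\subsection{Examples}

\emph{Large litters.} Consider $A\to(s+1)A$ with per-capita rate $1/s$, and $2A\to A$ with total rate $n(n-1)/N$. The rate equation is $\dot q=q-q^2$ for every $s$. At the empty state $f=(z^{s+1}-z)/s$, the extinction probability is zero, and $g=1/s$. Therefore
\begin{equation}
I(a,N)\to\frac{1-a}{s},\qquad0<a<1 .
\end{equation}
For $s=1$ this is the result of Ref.~\cite{ZSM}. For $s>1$ the cost of the empty state differs from its Lyapunov exponent, which equals $1$, so the formula for diffusions would give a wrong answer.

\emph{Single births and deaths.} Suppose that a rare species has only single births and deaths, with per-capita rates $b_\pm(\theta)$. Then $f=(1-z)(b_--b_+z)$ and $g=|\bar r|$. For $z\equiv1$ this is immediate. For $z<1$, Eq.~(\ref{backward}) shows that $b_--b_+z=\partial_\theta\ln(1-z)$ has zero mean, so that $g=\overline{b_++b_--2b_+z}=\bar r$.

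\emph{Bistability.} Take a single-step population with a strong Allee effect: the fixed points $0$ and $q_2$ are attracting, and $q_1\in(0,q_2)$ is repelling. The costs of $0$, $q_1$ and $q_2$ are $|F'(0)|$, $F'(q_1)$ and $0$, in agreement with the local spectra in Ref.~\cite{Zhou}. The limit (\ref{inside}) has a corner at $a=q_1$ if and only if
\begin{equation}
F'(q_1)<|F'(0)|\,(1-q_1/q_2).
\end{equation}
Otherwise it is the straight line $|F'(0)|(1-a/q_2)$.

\emph{Competing species.} Let $A_i\to2A_i$ and $A_i+A_l\to A_l$, with rate equation $\dot q_i=q_i[b_i-(Gq)_i]$ and a symmetric positive definite competition matrix $G$. Assumption (ii) holds with $\Phi_0=\frac12q^TGq-b\cdot q$. Every fixed point is stable with respect to its present species, so $\gamma_\alpha=\sum_i|b_i-(G\bar q_\alpha)_i|$. If every absent species can invade at every fixed point, the absolute values can be dropped. The cost is then an affine function of $\bar q_\alpha$, and
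\begin{equation}
I(a,N)\to\sum_{i=1}^d\left[b_i-(Ga)_i\right]
\end{equation}
in the whole interior of $K$.

\section{$A\rightleftarrows 2A$: Beyond all orders in $1/N$}
\label{bc}

\subsection{Two branches of the DV eigenvalue}

We now take the birth rate $n$ and the death rate $n(n-1)/N$, with integer $N$, and suppress the argument $N$ of $\lambda$. With $\pi_n=e^{-N}N^n/n!$, the operator $\mathcal H(\kappa)=\pi^{1/2}L_\kappa\pi^{-1/2}$ is a symmetric tridiagonal matrix on $n\ge1$:
\begin{equation}\label{Hmat}
\mathcal H_{nn}=-n-\frac{n(n-1)}N+\frac{\kappa n}N,\qquad\mathcal H_{n,n+1}=n\sqrt{\frac{n+1}N}.
\end{equation}
The diagonal dominates at large $n$. So the spectrum is discrete and simple, and the eigenvectors decay faster than any power of $n$. The top eigenvalue is $\lambda(\kappa)$. The upper comparison principle now takes the following form: if $r_n$ is positive on a set of sites and zero elsewhere, the restriction of $\mathcal H$ to this set is at most $\sup_n(L_\kappa r)_n/r_n$.

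For $r_{n+1}/r_n=1+t_n/n$ one has $(L_\kappa r)_1/r_1=t_1+\kappa/N$ and
\begin{equation}\label{test}
\frac{(L_\kappa r)_n}{r_n}=t_n+\frac nN\left(\kappa-t_{n-1}+\frac{t_{n-1}^2}{n-1+t_{n-1}}\right),\qquad n\ge2 .
\end{equation}
The choice $t_n=\kappa$ gives
\begin{equation}\label{gam}
r_n=\frac{\Gamma(n+\kappa)}{\Gamma(n)},\qquad\frac{(L_\kappa r)_n}{r_n}=\kappa+\frac{\kappa^2}N+\frac{\kappa^2(1-\kappa)}{N(n-1+\kappa)} .
\end{equation}
Fix $\kappa>-1$. The weights $\pi_nr_n^2$ are concentrated at $n\simeq N$, so the Rayleigh quotient gives $\lambda\ge\kappa+\kappa^2/N-O(N^{-2})$. For the opposite bound take $t_n=\kappa-C/(Nn)$ in Eq.~(\ref{test}). For large $C$ the new term $-C/(Nn)$ outweighs the last term of Eq.~(\ref{gam}), as well as the $O(1/N)$ excess at $n=1$. All other changes are $O(N^{-2})$, uniformly in $n$. Thus
\begin{equation}\label{upperbranch}
\lambda(\kappa)=\kappa+\frac{\kappa^2}N+O(N^{-2}),\qquad\kappa>-1 .
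\end{equation}
At $\kappa=1$ the sequence $r_n=n$ is an exact eigenvector, with eigenvalue $1+1/N\le2$. In terms of the number operator $\hat n$ this says
\begin{equation}\label{form}
0\le2\hat n/N\le2-\mathcal H(-1).
\end{equation}

To study $\kappa\le-1$ we separate the state $n=1$. Let $\mathcal H'$ be the restriction of $\mathcal H$ to $n\ge2$, and let $\mathcal G=(z-\mathcal H)^{-1}$ and $\mathcal G'=(z-\mathcal H')^{-1}$. Since $\mathcal H_{12}^2=2/N$,
\begin{equation}\label{schur}
\frac1{\mathcal G_{11}(z)}=z+1-\frac\kappa N-\frac2N\,\mathcal G'_{22}(z),
\end{equation}
and $\lambda$ is a zero of this expression.

We claim that $\mathcal H'(-1)$ has a gap of order $1$. Put $n_*=N-3$, $r_1=0$, and $r_n=|n_*-n|/[n(n-1)]$ for $n\ge2$. For $n\ge3$, $n\ne n_*$, direct substitution gives
\begin{equation}
\frac{(L_{-1}r)_n}{r_n}=-\frac{2n}{n+1}+\frac1N\left[\frac{2n}{n-2}+\frac{2n}{n+1}+\frac{6n(n-1)}{(n-2)(n+1)(n_*-n)}\right],
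\end{equation}
and for $n=2$ the ratio is $-4/3+O(1/N)$. So $\mathcal H'(-1)$, with the site $n_*$ removed, is at most $-4/3+O(1/N)$. By interlacing, the same bound holds for the second eigenvalue of $\mathcal H'(-1)$ and for the third eigenvalue of $\mathcal H(-1)$.

Next, restrict the sequence (\ref{gam}) to $n\ge2$, and allow complex $\kappa$ near $-1$. The restriction affects only the row $n=2$, whose weight is exponentially small. The vector $\sqrt\pi\,r$ therefore satisfies
\begin{equation}\label{quasi}
\left\|\left(\mathcal H'(\kappa)-\kappa-\kappa^2/N\right)\sqrt\pi\,r\right\|\le CN^{-2}\left\|\sqrt\pi\,r\right\| .
\end{equation}
In particular, the top eigenvalue of $\mathcal H'(-1)$ is $-1+O(1/N)$, which establishes the gap.

By Eq.~(\ref{form}), the operator $(\hat n/N)^{1/2}[z-\mathcal H'(-1)]^{-1}(\hat n/N)^{1/2}$ is bounded on the circle $|z+1|=1/4$, uniformly in $N$. The perturbation series for $\mathcal G'$ thus converges on this circle for $\kappa$ in a small complex disc around $-1$, of radius independent of $N$ \cite{Kato}. The circle encloses one eigenvalue $\mu(\kappa)$, which is analytic and has a bounded projector $\Pi$. By Cauchy's formula,
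\begin{equation}\label{pole}
\mathcal G'(z)=\frac{\Pi}{z-\mu}+\mathcal G_{\rm reg}(z,\kappa),
\end{equation}
where $\mathcal G_{\rm reg}$ is analytic and uniformly bounded for $|z+1|\le1/5$. According to Eq.~(\ref{quasi}), $\|\mathcal G'\|\ge cN^2$ at $z=\kappa+\kappa^2/N$. Hence
\begin{equation}\label{mu}
\mu(\kappa)=\kappa+\frac{\kappa^2}N+O(N^{-2}).
\end{equation}
This estimate holds in a complex disc, so it can be differentiated. We define
\begin{equation}\label{Eac}
E_N=-\mu(-1)=1-\frac1N+O(N^{-2}),\qquad a_c=\mu'(-1)=1-\frac2N+O(N^{-2}).
\end{equation}

The second branch corresponds to $\kappa=Nk$ with a fixed $k<0$. Here $\lambda\ge\mathcal H_{11}=-1+k$. On the other hand, $\hat n\ge2$ implies $\mathcal H'\le\mu(-1)+2k+2/N$. So $\mathcal G'(\lambda)$ is bounded uniformly in $N$. We insert the identity
\begin{equation}
\mathcal G'_{22}(z)=\frac1{z-\mathcal H_{22}}+\frac{12}N\,\frac{\mathcal G'_{33}(z)}{(z-\mathcal H_{22})^2}
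\end{equation}
into Eq.~(\ref{schur}) and obtain
\begin{equation}\label{lowerbranch}
\lambda(Nk)=-1+k+\frac2{N(1-k)}+O(N^{-2}),\qquad k<0 .
\end{equation}

\subsection{Avoided crossing}

The two branches meet near $\kappa=-1$. From now on $\kappa$ is real and $|\kappa+1|\le1/N$. The coupling of the branches is set by $\Pi_{22}=\phi_2^2$, where $\phi$ is the positive normalized top eigenvector of $\mathcal H'$. This component is exponentially small, so we need a pointwise estimate.

Put $\psi_n=N\sqrt{\pi_n}/(n-1)$ for $n\ge2$, so that $\|\psi\|\to1$. By Eq.~(\ref{gam}), taken at $\kappa=-1$, and Eq.~(\ref{mu}),
\begin{equation}
[(\mathcal H'-\mu)\psi]_n=U_n\psi_n,\qquad|U_n|\le\frac CN\left(1+\frac nN\right).
\end{equation}
The gap then implies $\|\phi-\psi\|\to0$. Write $\phi_n=s_n\psi_n$, and sum $\psi_j(\mathcal H'\phi)_j-\phi_j(\mathcal H'\psi)_j$ over $2\le j\le n$. The sum telescopes. Since $\mathcal H_{n,n+1}\psi_{n+1}=(n-1)\psi_n$, the result is
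\begin{equation}\label{green}
(n-1)\psi_n^2\,(s_{n+1}-s_n)=-\sum_{j=2}^nU_j\psi_j^2s_j .
\end{equation}

The ratio $\psi_j^2/\pi_{j+2}$ lies between $1$ and $12$. The ratio $\sum_{j\le n}\pi_j/\pi_n$ increases with $n$, and at $n=N+2$ it is at most $1/\pi_{N+2}=O(\sqrt N)$. For $n\le N$, Eq.~(\ref{green}) therefore gives
\begin{equation}
|s_{n+1}-s_n|\le\frac{C}{\sqrt N\,(n-1)}\max_{j\le n}s_j .
\end{equation}
Iterating, we find $s_n=s_2[1+O(N^{-1/2}\ln N)]$ for all $n\le N$. But $\sum_{n\le N}\psi_n^2\to1/2$ and $\sum_n\psi_n^2(s_n-1)^2\to0$. It follows that $s_2\to1$, that is,
\begin{equation}\label{Delta}
\beta\equiv\frac2N\,\phi_2^2=\Delta^2[1+o(1)],\qquad\Delta=N^{3/2}e^{-N/2}.
\end{equation}

Now substitute Eq.~(\ref{pole}) into Eq.~(\ref{schur}). The analytic function $z+1-\kappa/N-(2/N)(\mathcal G_{\rm reg})_{22}$ has $z$-derivative $1+O(1/N)$ near $z=-1$. It has a single zero $\mu_0(\kappa)=-1+O(1/N)$ there, and $\mu_0'=O(1/N)$. The eigenvalue $\lambda$ exceeds $\mu$ and lies within $\mathcal H_{12}=\sqrt{2/N}$ of $\max(\mu,\mathcal H_{11})$, so it is also close to $-1$. We arrive at the two-level equation
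\begin{equation}\label{two}
(\lambda-\mu)(\lambda-\mu_0)=\Delta^2[1+o(1)],\qquad\lambda>\mu,
\end{equation}
which holds uniformly for $|\kappa+1|\le1/N$. The residue of $\mathcal G_{11}$ at $\lambda$ is the weight $p_1$ of the state $n=1$ in the top eigenvector of $\mathcal H$. Differentiating Eq.~(\ref{schur}), we get
\begin{equation}\label{weight}
\frac1{p_1}=1+O(1/N)+\frac\beta{(\lambda-\mu)^2}.
\end{equation}

\subsection{A hidden symmetry}

To use Eq.~(\ref{two}) we must locate the crossing $\mu=\mu_0$ with an accuracy better than $\Delta$. An expansion in $1/N$ cannot do this, but a symmetry can.

Add the decoupled state $n=0$, let $\hat c$ be the bosonic annihilation operator, and put $\hat b=\sqrt N-\hat c$. Then Eq.~(\ref{Hmat}) reads
\begin{equation}
-N\mathcal H(\kappa)=\hat c^\dagger\big(\hat b^\dagger\hat b-\kappa\big)\hat c .
\end{equation}
The displaced parity operator $\hat R=e^{\sqrt N(\hat c^\dagger-\hat c)}(-1)^{\hat n}$ is Hermitian and unitary, and $\hat R\hat c\hat R=\hat b$. Since $\hat b^\dagger\hat b+1=\hat b\hat b^\dagger$, at $\kappa=-1$ the operator is a perfect square:
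\begin{equation}\label{square}
-N\mathcal H(-1)=\hat Q^2,\qquad\hat Q=\hat c^\dagger\hat R\,\hat c .
\end{equation}
A similar square root, built from a first-order operator and a reflection, is familiar from the angular Dirac equation in spheroidal geometry \cite{Chandra}.

The operator $\hat Q$ preserves rapid decay in $n$, and the eigenvalues $\lambda_1>\lambda_2>\dots$ of $\mathcal H(-1)$ are simple. So each eigenvector of $\mathcal H(-1)$ is an eigenvector of $\hat Q$, with eigenvalue $\sigma_j\sqrt{-N\lambda_j}$, where $\sigma_j=\pm1$. Let $p_j$ be its weight at $n=1$. Then
\begin{equation}
\sum_jp_j=1,\qquad\sum_jp_j(\lambda_j-\mathcal H_{11})^2=\frac2N,\qquad\sum_jp_j\sigma_j\sqrt{-N\lambda_j}=\hat Q_{11}=e^{-N/2}.
\end{equation}
The second relation has two consequences. First, $\sum_{j\ge3}p_j=O(1/N)$, because $\lambda_3\le-4/3+O(1/N)$. Second, $\sum_jp_j|\sqrt{-\lambda_j}-1|\le\sum_jp_j|\lambda_j+1|=O(N^{-1/2})$. The other two relations now give $p_1+p_2\to1$ and $\sigma_1p_1+\sigma_2p_2\to0$. This is possible only if $p_1\to1/2$.

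By Eq.~(\ref{weight}), $\lambda(-1)-\mu(-1)=\Delta[1+o(1)]$. Equation~(\ref{two}) then yields
\begin{equation}\label{cross}
\mu_0(-1)=-E_N+o(\Delta),\qquad\lambda(-1)=-E_N+\Delta[1+o(1)].
\end{equation}
The crossing is thus at $\kappa=-1$, up to $o(\Delta)$.

\subsection{The rate function}

It remains to perform the Legendre-Fenchel transform. In each case the maximum passes to the limit by the fact on concave functions used in Sec.~\ref{many}.

We begin with the corrections of order $1/N$. For $a=1+x/N$ with $x>-2$, Eq.~(\ref{upperbranch}) gives $NI\to\max_{\kappa>-1}(\kappa x-\kappa^2)=x^2/4$. For $a=1/N+2x/N^2$ with $0<x<1$, Eq.~(\ref{lowerbranch}) gives
\begin{equation}
N(I-1)\to2\max_{k<0}\left(kx-\frac1{1-k}\right)=2x-4\sqrt x .
\end{equation}
This extends to $x=0$, because $\lambda\ge\mathcal H_{11}$ implies $I(1/N,N)\le1$.

Now consider the convex function $N(I+a-E_N)$. It is at least $-O(N\Delta)$ for all $a$, as the choice $\kappa=-1$ in Eq.~(\ref{def}) shows. Its limits in the two layers are $(x+2)^2/4$ and $2(1-\sqrt x)^2$, and they vanish at the inner edges of the layers. By convexity the function tends to zero uniformly between the layers. Therefore, with a uniform error $o(1/N)$,
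\begin{equation}\label{R1}
I(a,N)\simeq
\begin{cases}
Na-\sqrt{8(Na-1)/N}, & \dfrac1N\le a\le\dfrac1N+\dfrac2{N^2},\\[2mm]
1-\dfrac1N-a, & \dfrac1N+\dfrac2{N^2}\le a\le1-\dfrac2N,\\[2mm]
\dfrac N4(a-1)^2, & 1-\dfrac2N\le a\le1+\dfrac CN,
\end{cases}
\end{equation}
for any fixed $C$. This fills both gaps left in Ref.~\cite{ZSM}. The last line joins the WKB branch $N(a-\sqrt a)^2$ found there.

Next, put $\kappa=-1+t\Delta$ with a fixed $t$. By Eqs.~(\ref{mu}) and (\ref{cross}), $\mu=-E_N+t\Delta+o(\Delta)$ and $\mu_0=-E_N+o(\Delta)$. Equation~(\ref{two}) gives
\begin{equation}
\frac{\lambda+E_N}\Delta\to\frac t2+\sqrt{\frac{t^2}4+1}.
\end{equation}
Maximizing over $t$, we obtain, for every fixed $0<a<1$,
\begin{equation}\label{R2}
I(a,N)=E_N-a-2N^{3/2}e^{-N/2}\sqrt{a(1-a)}\,[1+o(1)].
\end{equation}
The constant $E_N$ does not depend on $a$. So the rate function is a straight line of slope exactly $-1$ to all orders in $1/N$.

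Finally, we magnify the end of this line. Let $w=N^{1/3}e^{-N/3}$ and $\kappa=-1+Nws$ with a fixed $s>0$. Now $\mu-\mu_0=Nws[1+o(1)]\gg\Delta$. Since $\Delta^2=N^2w^3$, Eq.~(\ref{two}) gives $\lambda-\mu=Nw^2[1/s+o(1)]$. Expanding $\mu$ with the help of $\mu''=2/N+O(N^{-2})$, we get
\begin{equation}
\lambda=-E_N+a_cNws+Nw^2\left[s^2+1/s+o(1)\right].
\end{equation}
For $a=a_c+wx$ with any fixed real $x$, it follows that
\begin{equation}\label{R3}
I(a,N)=E_N-a+Nw^2[\mathcal F(x)+o(1)],\qquad\mathcal F(x)=\max_{s>0}\left(xs-s^2-\frac1s\right).
\end{equation}
The maximizer obeys $x=2s-s^{-2}$, so $\mathcal F''=1/(2+2s^{-3})$ rises monotonically from $0$ to $1/2$. At $x\to-\infty$ we have $\mathcal F\simeq-2\sqrt{-x}$, which matches Eq.~(\ref{R2}). At $x\to\infty$ we have $\mathcal F\simeq x^2/4$, which matches the last line of Eq.~(\ref{R1}).

\section{Discussion}
\label{disc}

Equations~(\ref{inside}) and (\ref{outside}) show where the giant disparity occurs in a population of many species, and give the rate function on its inexpensive side. Their interpretation is that the system divides its time among the orbits of the rate equation, spending a fraction $\omega_\alpha$ on $\Gamma_\alpha$. It pays $\gamma_\alpha^u$ per unit time for not drifting away along the unstable directions, and $g_i$ for keeping each rare species small but alive. The edges between the facets of the limiting function mark changes in the set of orbits which are used. These dynamical phase transitions are invisible at order $N$.

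For $A\rightleftarrows 2A$ our results confirm the leading-order formula $1-a$ of Ref.~\cite{ZSM}, and revise the picture of the finite-$N$ effects in three ways. The boundary layer at the smallest population size has width $2/N^2$ in $a$, rather than $O(1/N)$. Strict convexity of the linear part does not appear at any order in $1/N$. And Gaussian fluctuations only displace the second-order transition, from $a=1$ to $a_c\simeq1-2/N$; the jump of the curvature from $0$ to $N/2$ is rounded by tunneling, on the exponentially small scale $w$. The square root in Eq.~(\ref{R2}) is typical of two-state switching, which is known to control exponentially slow scales when two \emph{stable} states coexist \cite{Nguyen,LLM}. Here one of the two states is deterministically unstable, and it is the bias which brings them into resonance.

Several questions remain. We have not determined the limit of $I$ on the boundary of $K$ in general, and the exponentially small terms are found only for $A\rightleftarrows 2A$. Assumption (iii) excludes rare species which convert into one another, as in epidemics with a latent stage; there a multitype branching process should take the place of the independent ones. Assumption (ii) excludes heteroclinic cycles and chaos. For chaotic sets we expect the maximum in Eq.~(\ref{lamlim}) to become a topological pressure, as it does for diffusions \cite{Kifer}, but our test functions do not prove this.

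\begin{thebibliography}{99}
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{28}, 1 (1975).
\bibitem{Touchette} H. Touchette, Physica A \textbf{504}, 5 (2018).
\bibitem{ZSM} P. Zilber, N. R. Smith, and B. Meerson, \emph{A giant disparity and a dynamical phase transition in large deviations of the time-averaged size of stochastic populations}, arXiv:1901.09384.
\bibitem{Lazarescu} A. Lazarescu, T. Cossetto, G. Falasco, and M. Esposito, J. Chem. Phys. \textbf{151}, 064117 (2019).
\bibitem{Kifer} Y. Kifer, Israel J. Math. \textbf{70}, 1 (1990).
\bibitem{HK} D. Holcman and I. Kupka, \emph{Semi-classical limits of the first eigenfunction and concentration on the recurrent sets of a dynamical system}, arXiv:0802.0858.
\bibitem{DM} G. Di Ges\`u and M. Mariani, SIAM J. Math. Anal. \textbf{49}, 3048 (2017).
\bibitem{LLM} C. Landim, J. Lee, and M. Mariani, \emph{The Gamma expansion of the level two large deviation rate functional for reversible diffusion processes}, arXiv:2509.13222.
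\bibitem{LM} C. Landim and C. Maura, \emph{Full $\Gamma$-expansion for the level-two large deviation rate functionals of non-reversible one-dimensional diffusions with periodic boundary conditions}, arXiv:2606.17859.
\bibitem{CCM} J.-R. Chazottes, P. Collet, and S. M\'el\'eard, \emph{Large population limit of the spectrum of killed birth-and-death processes}, arXiv:2204.10748.
\bibitem{Zhou} D. Zhou, \emph{The principal spectral gap for birth--death processes with a strong Allee effect}, arXiv:2609.31808.
\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching Processes} (Springer, Berlin, 1972).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap. VII.
\bibitem{Chandra} S. Chandrasekhar, Proc. R. Soc. Lond. A \textbf{349}, 571 (1976).
\bibitem{Nguyen} B. Nguyen and U. Seifert, \emph{Exponential volume dependence of entropy-current fluctuations at first-order phase transitions in chemical reaction networks}, arXiv:2003.08100.
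\end{thebibliography}

\end{document}
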